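\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}_3}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vb}{\vec b}
\newcommand{\bo}{\vec b_0}
\newcommand{\dz}{\vec d_0}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\QA}{\mathcal{Q}_{2,A}}

\begin{document}

\title[measurable incompatible prestrain]{Plates with measurable incompatible prestrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider thin elastic plates prestrained by a thickness-independent Riemann metric $G$ that is only bounded, measurable and uniformly positive definite. For smooth $G$, Lewicka, Raoult and Ricciotti derived a von K\'arm\'an-like $\Gamma$-limit of the energies $h^{-4}E^h$. They also found two gaps in the scaling of $\inf E^h$ with the thickness $h$: one between $h^2$ and $h^4$, and one beyond $h^4$.

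We prove that the $\Gamma$-limit and the second gap need no regularity of $G$. The limit of $h^{-4}\inf E^h$ always exists in $[0,\infty]$, and it vanishes only for realizable metrics. Whenever it is finite, the von K\'arm\'an-like theory holds, on a midsurface that may be merely Lipschitz. The first gap does depend on regularity. For each $\beta\in(2,4]$ we characterize the metrics with $\inf E^h=\mathcal{O}(h^\beta)$, and we show that every exponent in $(0,4]$ occurs. The proofs rest on a comparison with a two-dimensional energy, which is uniform in both $h$ and $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much regularity a prestrain metric $G$ must have for a thin plate $\Omega^h$ to obey a von K\'arm\'an-like theory. The metric is constant across the thickness $h$, and its incompatibility is quantified by the infimum of the non-Euclidean energy $E^h$ in (\ref{energy}). For smooth $G$, Lewicka, Raoult and Ricciotti \cite{LRR} proved three statements:
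\begin{itemize}
\item[(A)] If $h^{-2}\inf E^h\to 0$, then $\inf E^h\leq Ch^4$.
\item[(B)] If $\inf E^h\leq Ch^4$, then $h^{-4}E^h$ $\Gamma$-converges to a von K\'arm\'an-like functional $\mathcal{I}_4$.
\item[(C)] If $h^{-4}\inf E^h\to 0$, then $G$ is realizable, that is $\min E^h=0$ for all $h$.
\end{itemize}
Their argument goes through the Riemann tensor of $G$. The energy, however, contains no derivatives of $G$. It is defined for all bounded, measurable and uniformly positive definite metrics, for which the usual formula for the curvature has no meaning, even as a distribution.

We prove (B) and (C) for this whole class. In both statements it suffices to know the energy bound along one sequence $h\to 0$, and (C) holds in a quantitative form, with a constant that depends on $G$ only through its ellipticity. Statement (A) is of a different nature. It remains true for $G\in W^{2,2}$, and it fails in $\mathcal{C}^{1,\alpha}$ for each $\alpha<1$. We replace it by a necessary and sufficient condition for each of the scalings $\mathcal{O}(h^\beta)$, $2<\beta\leq 4$.

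\subsection{Some background on prestrained thin films}
The rigorous derivation of the bending and von K\'arm\'an theories from nonlinear elasticity is due to Friesecke, James and M\"uller \cite{FJMgeo, FJMhier}, and it is based on their geometric rigidity estimate. The von K\'arm\'an theory of smooth shells was obtained in \cite{LMP}. For prestrained bodies, the bending theory was derived in \cite{LP, BLS}, and in \cite{KS} for any dimension and codimension.

Three later works extended \cite{LRR}. Maor and Shachar \cite{MS} related the scalings $o(h^2)$, $\mathcal{O}(h^4)$ and $o(h^4)$ to curvature in any dimension and codimension. Lewicka and Lu\v{c}i\'c \cite{LL} derived the limit of $h^{-4}E^h$ for metrics that vary, and may oscillate, across the thickness. Lewicka \cite{L} proved that for a metric $G(x',x_3)$ the only powers $h^\beta$ with $\beta\geq 2$ are the even ones, and found all the corresponding $\Gamma$-limits. These papers work with smooth metrics; the authors of \cite{MS} note that $\mathcal{C}^2$ would suffice for their results. Discontinuous metrics do appear in models of patterned sheets \cite{MSK}, and they lie outside this theory.

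\subsection{The set-up and notation}
Let $\Omega\subset\R^2$ be a bounded, connected, open set with Lipschitz boundary. It need not be simply connected. For $\omega\subset\R^2$ and $0<h\leq 1$ we put $\omega^h=\omega\times(-h/2,h/2)$, with points $x=(x',x_3)$. The metric $G=G(x')$ is a measurable field of symmetric positive definite $3\times 3$ matrices. Our only assumption is that $A=\sqrt G$ satisfies:
\begin{equation}\label{ell}
|A|\leq\Lambda,\qquad |A^{-1}|\leq\Lambda\qquad\mbox{a.e.},
\end{equation}
where $|\cdot|$ is the Frobenius norm. The energy of $u\in W^{1,2}(\Omega^h,\R^3)$ is:
\begin{equation}\label{energy}
E^h(u)=\frac1h\int_{\Omega^h}W(\nabla u\,A^{-1})\dd x.
\end{equation}
As in \cite{LRR}, the density $W:\R^{3\times3}\to[0,\infty]$ is Borel, of class $\mathcal{C}^2$ near $SO(3)$, and:
$$W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c\dist^2(F,SO(3))$$
for all $R\in SO(3)$ and $F\in\R^{3\times 3}$. No upper bound on $W$ is imposed. We also use the model energy:
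$$E_0^h(u)=\frac1h\int_{\Omega^h}\rho_A(\nabla u)^2\dd x,\qquad \rho_A(F)=\dist\big(F,SO(3)A\big).$$
The two energies are related by:
\begin{equation}\label{Wrho}
W(FA^{-1})\geq c\rho_A(F)^2\ \mbox{ for all } F,\qquad W(FA^{-1})\leq C\rho_A(F)^2\ \mbox{ if } \rho_A(F)\leq c.
\end{equation}
The quadratic forms $\mathcal{Q}_3(F)=D^2W(\Id)(F,F)$ and:
$$\QA(x',F)=\min\big\{\mathcal{Q}_3\big(A(x')^{-1}\tilde FA(x')^{-1}\big);~\tilde F\in\R^{3\times3},\ \tilde F_{2\times2}=F\big\}$$
depend only on $\sym F$, and they are comparable to $|\sym F|^2$, uniformly in $x'$. Here $\tilde F_{2\times 2}$ is the upper left block of $\tilde F$.

We write $F^t$ for the transpose and $so(3)$ for the skew symmetric matrices. If $S$ is a matrix field on $\Omega$, then $(\nabla S)\vb$ is the $3\times2$ matrix with columns $(\partial_jS)\vb$. Unmarked norms $\|\cdot\|$ are those of $L^2(\Omega)$. For $0<\sigma\leq 1$, let $B^\sigma$ consist of all $f\in L^2(\Omega)$ such that:
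$$\inf_{g\in W^{1,2}(\Omega)}\big(\|f-g\|+t\|g\|_{W^{1,2}}\big)=\mathcal{O}(t^\sigma)\qquad\mbox{as } t\to0.$$
Thus $B^1=W^{1,2}(\Omega)$, while for $\sigma<1$ this is the Besov space $B^\sigma_{2,\infty}(\Omega)$. We recall that $B^\sigma\subset L^p(\Omega)$ when $1-2/p<\sigma$. The constants $c,C>0$ never depend on $h$.

\subsection{The previous results for smooth metrics}
Let $G$ be smooth and $\Omega$ smooth and simply connected. By \cite{BLS}, the condition $\inf E^h=o(h^2)$ means that the curvatures $R_{1212}$, $R_{1213}$, $R_{1223}$ vanish. It also means that there are an immersion $y_0$ and a Cosserat vector $\bo$ with:
\begin{equation}\label{old}
Q_0=[\nabla y_0~|~\bo]\in SO(3)A,\qquad \sym\big((\nabla y_0)^t\nabla\bo\big)=0.
\end{equation}
The limit found in \cite{LRR} is:
\begin{equation}\label{I4}
\begin{split}
\mathcal{I}_4(V,\mathbb{S})=~&\frac12\int_\Omega\QA\Big(x',\mathbb{S}+\frac12(\nabla V)^t\nabla V+\frac1{24}(\nabla\bo)^t\nabla\bo\Big)\dd x'\\
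&+\frac1{24}\int_\Omega\QA\Big(x',(\nabla y_0)^t\nabla\vec p+(\nabla V)^t\nabla\bo\Big)\dd x'\\
&+\frac1{1440}\int_\Omega\QA\Big(x',(\nabla y_0)^t\nabla\dz+(\nabla\bo)^t\nabla\bo\Big)\dd x'.
\end{split}
\end{equation}
Its first argument is an infinitesimal isometry $V\in W^{2,2}$ of $y_0$. The second is an element of the space of finite strains:
$$\mathcal{S}=\mathrm{cl}_{L^2}\big\{\sym\big((\nabla y_0)^t\nabla w\big);~w\in W^{1,2}(\Omega,\R^3)\big\}.$$
The fields $\vec p$ and $\dz$ are recalled in (\ref{pd}) below. It is shown in \cite{LRR} that the symmetric part of the tensor in the last integral equals $[R_{i3j3}]_{i,j=1,2}$, and this is how (C) is obtained there.

\subsection{New results of this work}
From now on $G$ satisfies only (\ref{ell}). By a \emph{triple} we mean fields $y\in W^{1,\infty}(\Omega,\R^3)$, $\vb\in W^{1,2}\cap L^\infty(\Omega,\R^3)$ and $Z\in W^{1,2}(\Omega,so(3))$. We assign to it the energy:
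\begin{equation}\label{J}
\J^h(y,\vb,Z)=\int_\Omega\rho_A\big([\nabla y~|~\vb]\big)^2+h^2|\nabla\vb-Z\nabla y|^2+h^4(1+|\vb|^2)|\nabla Z|^2\dd x'.
\end{equation}
Our first result (Theorem \ref{th2d}) is that, with constants depending only on $\Omega$ and $\Lambda$:
$$c\inf\J^h\leq\inf E_0^h\leq C\inf\J^h\qquad\mbox{for all } 0<h\leq 1.$$
No smallness of the energy is assumed. The highest power of $h$ in (\ref{J}) is the fourth, and so:
\begin{equation}\label{doubling}
\frac{1}{h^4}\inf E^h\geq\frac{c}{\bar h^4}\inf E_0^{\bar h}\qquad\mbox{for all } 0<h\leq\bar h\leq1,
\end{equation}
where $c=c(\Omega,\Lambda,W)$. This is the quantitative form of (C).

The role of (\ref{old}) is taken by its weak form. A \emph{frame} of $G$ consists of $y_0\in W^{1,\infty}(\Omega,\R^3)$, $\bo\in W^{1,2}(\Omega,\R^3)$ and $Z_0\in L^2(\Omega,so(3))$ such that:
\begin{equation}\label{frame}
Q_0=[\nabla y_0~|~\bo]\in SO(3)A,\qquad \nabla\bo=Z_0\nabla y_0\qquad\mbox{a.e. in }\Omega.
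\end{equation}
Pointwise, the second condition in (\ref{old}) is equivalent to the existence of such a skew $Z_0$, which is then unique. In Theorem \ref{thscal} we show that $G$ has at most one frame up to rigid motions, and that for $2<\beta\leq 4$:
$$\inf E^h=\mathcal{O}(h^\beta)\quad\Longleftrightarrow\quad G\mbox{ has a frame with } Z_0\in B^{\beta/2-1}.$$

When $Z_0\in W^{1,2}$, we define the space of infinitesimal isometries as:
$$\mathcal{V}=\big\{V\in W^{1,2}(\Omega,\R^3);~\nabla V=S\nabla y_0\ \mbox{ for some } S\in W^{1,2}(\Omega,so(3))\big\}.$$
The field $S$ is determined by $V$, and we put:
\begin{equation}\label{pd}
\vec p=S\bo,\qquad\dz=Z_0\bo.
\end{equation}
For smooth $G$ these are the objects used in \cite{LRR}. Theorems \ref{thlow} and \ref{thup} state that $h^{-4}E^h$ $\Gamma$-converges to the functional (\ref{I4}) on $\mathcal{V}\times\mathcal{S}$, with the accompanying compactness. In Theorem \ref{thlim} we conclude that the limit:
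$$\ell(G)=\lim_{h\to0}\frac1{h^4}\inf E^h\in[0,\infty]$$
exists for every $G$. It is finite exactly when there is a frame with $Z_0\in W^{1,2}$. In that case it equals $\min\mathcal{I}_4$ and is comparable to $\|\nabla Z_0\|^2$. It is zero exactly when $G$ is realizable.

Theorem \ref{thgap} settles (A) for $G\in W^{1,p}$, $p>2$. If $\inf E^h=o(h^2)$, then:
$$\inf E^h=\mathcal{O}(h^4)\quad\Longleftrightarrow\quad G_{33}\in W^{2,2}\ \mbox{ and }\ \partial_1G_{23}-\partial_2G_{13}\in W^{1,2}.$$
The examples of section \ref{secex} mark the limits of these results. Each exponent $\beta\in(0,4)$ is attained. For each such $\beta$ the quantity $h^{-\beta}\inf E^h$ can also be bounded without converging. If $G$ may depend on $x_3$, even polynomially, then both (C) and the existence of $\ell(G)$ fail. For general measurable $G$ and $\beta\leq2$, we have no description of the scaling other than Theorem \ref{th2d}.

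The main idea is the following. Since $G$ does not depend on $x_3$, the vertical translates of a low energy deformation $u$ also have low energy. By a rigidity estimate for pairs of maps, they differ from $u$ locally by rigid motions. Hence $\partial_3u$ is locally close to $Zu+c$ with $Z$ skew, and this produces the field $Z$ without differentiating $G$. From there the argument follows the inverse and saturation theorems of approximation theory \cite{DL}, with $\inf\J^h$ in the role of a $K$-functional. The description of infinitesimal isometries of a Lipschitz surface by a $W^{1,2}$ rotation field goes back to Tamba\v{c}a's linear shell model \cite{T}. The scheme of sections \ref{seclow} and \ref{secup} is that of \cite{FJMhier, LRR}.

\section{The rigidity and approximation lemmas}\label{secrig}

We will use Lipschitz truncation in the form of \cite[Proposition A.1]{FJMgeo}. If $U$ is a bounded Lipschitz domain, $f\in W^{1,2}(U,\R^3)$ and $\lambda>0$, then there is $f_\lambda$ with:
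\begin{equation}\label{trunc}
|\nabla f_\lambda|\leq C\lambda,\qquad\lambda^2\big|\{f_\lambda\neq f\}\big|+\int_U|\nabla f_\lambda-\nabla f|^2\leq C\int_{\{|\nabla f|>\lambda\}}|\nabla f|^2,
\end{equation}
where $C=C(U)$. Note that $|F|\leq2\rho_A(F)$ when $|F|>2\Lambda$.

In the first two lemmas $U\subset\R^3$ is a bounded, connected Lipschitz domain. The field $A:U\to\R^{3\times3}$ is measurable, not necessarily symmetric, and it satisfies $\det A>0$ and (\ref{ell}). Given $u,v\in W^{1,2}(U,\R^3)$, let $F_u,F_v$ be measurable selections of the points of $SO(3)A$ nearest to $\nabla u,\nabla v$. Put:
$$\rho=\rho_A(\nabla u)+\rho_A(\nabla v),\qquad P=F_vF_u^{-1}\in SO(3).$$
Since $F_v-RF_u=(P-R)F_u$, for every $R\in SO(3)$ we have:
\begin{equation}\label{P}
|\nabla v-R\nabla u|\leq\Lambda|P-R|+\rho,\qquad |P-R|\leq\Lambda\big(|\nabla v-R\nabla u|+\rho\big).
\end{equation}

\begin{lemma}\label{lemcac}
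Let $|\nabla u|,|\nabla v|\leq L$ on a ball $B_{2r}\subset U$. Then for all $M,N\in\R^{3\times3}$ and $a\in\R^3$, the map $w=Mu+Nv+a$ satisfies, with $C=C(\Lambda,L)$:
\begin{equation}\label{cac}
\int_{B_r}|\nabla w|^2\leq C\int_{B_{2r}}\frac{|w|^2}{r^2}+|M|^2\rho_A(\nabla u)^2+|N|^2\rho_A(\nabla v)^2.
\end{equation}
In particular:
\begin{equation}\label{nondeg}
|M|^2\leq\frac C{r^2}\fint_{B_{2r}}|Mu+a|^2+C|M|^2\fint_{B_{2r}}\rho_A(\nabla u)^2.
\end{equation}
\end{lemma}
\begin{proof}
The symmetric field $H=(\det A)(A^tA)^{-1}$ is bounded and uniformly elliptic, and $\cof F=FH$ for $F\in SO(3)A$. Hence $|\cof\nabla u-(\nabla u)H|\leq C\rho_A(\nabla u)$, and likewise for $v$. Cofactors of gradients are divergence free. Therefore $\dv((\nabla w)H)=\dv g$, where $|g|\leq C(|M|\rho_A(\nabla u)+|N|\rho_A(\nabla v))$. Testing with $\eta^2w$ for a cut-off $\eta$ gives (\ref{cac}). For (\ref{nondeg}), take $N=0$ and use $|M|\leq\Lambda|MF_u|\leq\Lambda(|M\nabla u|+|M|\rho_A(\nabla u))$.
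\end{proof}

\begin{lemma}\label{lemrig}
For all $u,v\in W^{1,2}(U,\R^3)$ there is $R\in SO(3)$ such that:
$$\int_U|\nabla v-R\nabla u|^2\leq C\int_U\rho_A(\nabla u)^2+\rho_A(\nabla v)^2,\qquad C=C(U,\Lambda).$$
\end{lemma}

For $A=\Id$ and $u=id$, this is the theorem of Friesecke, James and M\"uller \cite{FJMgeo}. The rigidity of pairs of maps with nearly equal metrics was studied by Ciarlet and Mardare \cite{CM} and by Lorent. The latter proved a qualitative statement for maps of integrable dilatation \cite{Lo1}, and a H\"older-type estimate in the plane \cite{Lo2}. We need the linear rate and the uniform constant, so a proof is given in the Appendix. The constant is unchanged by dilations. It is also uniform under orientation preserving changes of variable $\Phi$ with controlled bi-Lipschitz constants, since these only replace $A$ by $(A\circ\Phi)\nabla\Phi$.

\medskip

We return to $A=\sqrt{G(x')}$. Until the end of section \ref{sec2d}, constants depend only on $\Omega$ and $\Lambda$, unless otherwise indicated. As $\Omega$ is Lipschitz, there is $h_0\in(0,1]$ such that for each $h\leq h_0$ one can find points $x_i\in\Omega$, open cells $\omega_i$ and a smooth partition of unity $\{\chi_i\}$ on $\Omega$, with:
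$$\supp\chi_i\subset B(x_i,h),\qquad|\nabla\chi_i|\leq\frac Ch,\qquad\Omega\cap B(x_i,2h)\subset\omega_i\subset\Omega\cap B(x_i,Ch).$$
Moreover, each point lies in at most $C$ cells, and the sets $h^{-1}\omega_i$ are uniformly bi-Lipschitz equivalent to the unit square. Indeed, take a maximal $h/2$-separated set $\{x_i\}$. Let $\omega_i$ be a square or, near $\partial\Omega$, the region between a piece of the boundary graph and its translate. We call $i,j$ \emph{adjacent} if the supports of $\chi_i$ and $\chi_j$ meet in $\Omega$. In this case $\omega_i\cap\omega_j$ contains a disc of radius $ch$.

\begin{lemma}\label{lemthin}
There is $c_0>0$ with the following property. Let $h\leq h_0$, and let $u,v\in W^{1,2}(\Omega^h,\R^3)$ satisfy $\epsilon^2:=E_0^h(u)+E_0^h(v)\leq c_0h^2$. Then there is $R\in W^{1,\infty}(\Omega,SO(3))$ with:
$$\frac1h\int_{\Omega^h}|\nabla v-R(x')\nabla u|^2\dd x+h^2\|\nabla R\|^2\leq C\epsilon^2.$$
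\end{lemma}
\begin{proof}
By Lemma \ref{lemrig} and (\ref{P}), there are $R_i\in SO(3)$ with $\int_{\omega_i^h}|P-R_i|^2\leq C\int_{\omega_i^h}\rho^2$. Let $\tilde R=\sum\chi_iR_i$. Then $\tilde R-P=\sum\chi_i(R_i-P)$ and $\partial_k\tilde R=\sum(\partial_k\chi_i)(R_i-P)$, so that:
$$\frac1h\int_{\Omega^h}|\tilde R-P|^2\dd x+h^2\|\nabla\tilde R\|^2\leq C\epsilon^2.$$
For adjacent $i,j$ we have $|R_i-R_j|\leq C\epsilon/h$. Hence $\dist(\tilde R,SO(3))\leq C\sqrt{c_0}$ everywhere. For small $c_0$, the nearest point projection $R$ of $\tilde R$ on $SO(3)$ satisfies $|\nabla R|\leq C|\nabla\tilde R|$ and $|R-P|\leq2|\tilde R-P|$. We conclude by (\ref{P}).
\end{proof}

Let $(y,\vb,Z)$ be a triple and $Q=[\nabla y~|~\vb]$. Its \emph{extension} is the deformation:
$$Y(x',x_3)=y(x')+\int_0^{x_3}e^{\tau Z(x')}\vb(x')\dd\tau.$$
Using $e^{x_3Z}=\Id+\int_0^{x_3}e^{\tau Z}Z\dd\tau$, we find:
\begin{equation}\label{gradY}
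\nabla Y=e^{x_3Z}Q+\Big[\int_0^{x_3}e^{\tau Z}(\nabla\vb-Z\nabla y)+(\nabla e^{\tau Z})\vb\dd\tau~\Big|~0\Big].
\end{equation}
Since $\partial_ke^{\tau Z}=\int_0^\tau e^{(\tau-s)Z}(\partial_kZ)e^{sZ}\dd s$ and $Z$ is skew, it follows that on $\Omega^h$:
\begin{equation}\label{ext}
|\nabla Y-e^{x_3Z}Q|\leq h|\nabla\vb-Z\nabla y|+h^2|\vb||\nabla Z|,\qquad E_0^h(Y)\leq3\J^h(y,\vb,Z).
\end{equation}

We will also need the following elementary bound. For $X,X'\in so(3)$ with $|X|,|X'|\leq L$, and for all $F,F'\in\R^{3\times3}$:
\begin{equation}\label{ode}
|F'-F|^2+|X'F'-XF|^2\leq C(L)\int_{-1/2}^{1/2}|e^{tX'}F'-e^{tX}F|^2\dd t.
\end{equation}
Indeed, $f(t)=e^{tX'}F'-e^{tX}F$ solves $\partial_t^2(\partial_t^2+\frac12|X|^2)(\partial_t^2+\frac12|X'|^2)f=0$. The $L^2$ norm of a solution is a norm on its Cauchy data at $t=0$. This norm depends continuously on the coefficients, which range over a compact set.

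\begin{corollary}\label{corcomp}
Let $h\leq h_0$. Let two triples satisfy $h|Z|,h|Z'|\leq L$ and:
$$\epsilon^2:=\J^h(y,\vb,Z)+\J^h(y',\vb',Z')\leq c_0h^2/3.$$
Then there is $R\in W^{1,\infty}(\Omega,SO(3))$ such that, with $C$ depending also on $L$:
$$\|Q'-RQ\|+h\|Z'-RZR^t\|+h\|\nabla R\|\leq C\epsilon.$$
\end{corollary}
\begin{proof}
Apply Lemma \ref{lemthin} to the two extensions. Let $F,F'$ be the points of $SO(3)A$ nearest to $Q,Q'$. By (\ref{ext}):
$$\frac1h\int_{\Omega^h}\big|e^{x_3Z'}F'-e^{x_3RZR^t}RF\big|^2\dd x\leq C\epsilon^2.$$
Now (\ref{ode}) gives $\|F'-RF\|+h\|Z'F'-RZF\|\leq C\epsilon$. It remains to write $(Z'-RZR^t)RF=(Z'F'-RZF)-Z'(F'-RF)$.
\end{proof}

\section{The two-dimensional energy}\label{sec2d}

\begin{theorem}\label{th2d}
Assume (\ref{ell}). There are $c,C>0$, depending only on $\Omega$ and $\Lambda$, such that:
$$c\inf\J^h\leq\inf E_0^h\leq C\inf\J^h\qquad\mbox{for all } h\in(0,1].$$
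More precisely, for every $u\in W^{1,2}(\Omega^h,\R^3)$ there is a triple with:
\begin{equation}\label{good}
\J^h(y,\vb,Z)\leq CE_0^h(u),\qquad|\nabla y|+|\vb|+h|Z|\leq C.
\end{equation}
Consequently, (\ref{doubling}) holds.
\end{theorem}

If $W\leq C\dist^2(\cdot,SO(3))$, then $E_0^h$ can of course be replaced by $E^h$. The key step is the next lemma, in which $D=(-\frac12,\frac12)^2$.

\begin{lemma}\label{lemkill}
Let $A=A(x')$ be measurable on $D$, with $\det A>0$ and (\ref{ell}). Let $|\nabla u|\leq L$ on $D^1$ and put $\epsilon=\|\rho_A(\nabla u)\|_{L^2(D^1)}$. Then there are $Z\in so(3)$ and $a\in\R^3$ such that, with $C=C(\Lambda,L)$:
$$\|\partial_3u-(Zu+a)\|_{L^2(D^{1/2})}\leq C\epsilon,\qquad|Z|+\|Zu+a\|_{L^\infty(D^1)}\leq C.$$
\end{lemma}
\begin{proof}
{\bf 1.} We may assume that $u(0)=0$, so that $|u|\leq C$. We may also assume that $\epsilon\leq\epsilon_0$ for a small $\epsilon_0(\Lambda,L)$, since otherwise $Z=0$ and $a=0$ will do. Then (\ref{nondeg}) yields:
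\begin{equation}\label{nd2}
|M|+|a|\leq C\|Mu+a\|_{L^2(D^{1/4})}\qquad\mbox{for all } M\in\R^{3\times3},\ a\in\R^3.
\end{equation}
For $|s|\leq1/4$, define $u_s(x)=u(x+se_3)$ on $D^{1/2}$. Since $A$ does not depend on $x_3$, we have $\|\rho_A(\nabla u_s)\|_{L^2(D^{1/2})}\leq\epsilon$. Lemma \ref{lemrig} and the Poincar\'e inequality give $R_s\in SO(3)$ and $a_s\in\R^3$ with:
\begin{equation}\label{shift}
\|u_s-R_su-a_s\|_{W^{1,2}(D^{1/2})}\leq C\epsilon.
\end{equation}

{\bf 2.} Let $\eta$ be a smooth probability density supported in $(-s_0,s_0)$, where $s_0\leq 1/4$. Put:
$$\bar u=\int\eta(s)u_s\dd s,\qquad\mbox{so that}\qquad\partial_3\bar u=-\int\eta'(s)u_s\dd s.$$
The distance in $W^{1,2}(D^{1/2})$ from the linear space $\{Mu+a\}$ is a seminorm. By (\ref{shift}), there are therefore $M_0,M_1,a_0',a_1'$ with:
$$\|\bar u-M_0u-a_0'\|_{W^{1,2}(D^{1/2})}\leq C\epsilon,\qquad\|\partial_3\bar u-M_1u-a_1'\|_{L^2(D^{1/2})}\leq C\|\eta'\|_{L^1}\epsilon.$$
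As $|\bar u-u|\leq Ls_0$, the bound (\ref{nd2}) gives $|M_0-\Id|\leq C(s_0+\epsilon_0)$. We fix $s_0$, $\eta$ and $\epsilon_0$ so that this is at most $1/2$. Differentiating the first estimate in $x_3$ and comparing with the second, we obtain:
\begin{equation}\label{affine}
\partial_3u=Mu+a+g,\qquad\|g\|_{L^2(D^{1/2})}\leq C\epsilon,
\end{equation}
where $M=M_0^{-1}M_1$ and $a=M_0^{-1}a_1'$. Since $|\partial_3u|\leq L$, we have $|M|+|a|\leq C$ by (\ref{nd2}).

\smallskip

{\bf 3.} It remains to see that $M$ is almost skew. Fix $s\in(0,1/8]$, depending only on $\Lambda$ and $L$, such that $s|M|\leq1/4$. Integrating (\ref{affine}) in $x_3$, we get on $D^{1/4}$:
$$u_s=e^{sM}u+\int_0^se^{(s-\tau)M}\big(a+g(\cdot+\tau e_3)\big)\dd\tau.$$
Together with (\ref{shift}) and (\ref{nd2}), this gives $|e^{sM}-R_s|\leq C\epsilon$. Then both $e^{sM^t}$ and $e^{-sM}$ are within $C\epsilon$ of $R_s^t$. For $|X|,|X'|\leq1/4$ one has $|e^X-e^{X'}|\geq\frac12|X-X'|$. Hence $|M+M^t|\leq C\epsilon$, and we take $Z=\frac12(M-M^t)$.
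\end{proof}

\begin{proof}[Proof of Theorem \ref{th2d}]
{\bf 1.} The upper bound is (\ref{ext}). Inequality (\ref{doubling}) follows from the two-sided bound, from (\ref{Wrho}) and from $\J^{\bar h}\leq(\bar h/h)^4\J^h$. So only (\ref{good}) needs a proof. We may assume that $h\leq h_0$, as otherwise we restrict $u$ to $\Omega^{h_0}$.

We may also assume that $|\nabla u|\leq C$. To see this, extend $u$ to $\Omega\times(-1,1)$ by successive even reflections in $x_3$, and apply (\ref{trunc}) on this fixed domain with $\lambda=2\Lambda$. The gradient changes by at most $CE_0^h(u)$ in the squared $L^2$ norm. The domain contains at least $c/h$ disjoint layers on which the extension is a translate of $u$. On one of them the change is at most $ChE_0^h(u)$, and we replace $u$ by the truncation on that layer.

\smallskip

{\bf 2.} Let $\epsilon_i^2=\fint_{\omega_i^h}\rho_A(\nabla u)^2$, so that $\sum h^2\epsilon_i^2\leq CE_0^h(u)$. We apply Lemma \ref{lemkill} on each $\omega_i^h$, after a dilation and a bi-Lipschitz change of the variable $x'$. This gives affine maps $K_i(z)=Z_iz+a_i$ with $Z_i\in so(3)$ and:
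\begin{equation}\label{Ki}
\fint_{\omega_i^{h/2}}|\partial_3u-K_i\circ u|^2\leq C\epsilon_i^2,\qquad h|Z_i|+\sup_{\omega_i^h}|K_i\circ u|\leq C.
\end{equation}
Let $i,j$ be adjacent. The set $\omega_i^{h/2}\cap\omega_j^{h/2}$ contains a ball of radius $ch$. On it, the mean of $|(K_i-K_j)\circ u|^2$ is at most $C(\epsilon_i^2+\epsilon_j^2)$. By (\ref{nondeg}) and the bound $h|Z_i-Z_j|\leq C$, we get $h|Z_i-Z_j|\leq C(\epsilon_i+\epsilon_j)$. The oscillation of $u$ on $\omega_j^h$ is at most $Ch$, and so:
\begin{equation}\label{Kij}
h|Z_i-Z_j|+\sup_{\omega_j^h}|(K_i-K_j)\circ u|\leq C(\epsilon_i+\epsilon_j).
\end{equation}

{\bf 3.} By (\ref{Ki}) and Fubini's theorem, there is $t\in(-h/4,h/4)$ such that $u$ is differentiable at $(x',t)$ for a.e. $x'$, and:
$$\int_\Omega\rho_A(\nabla u(x',t))^2\dd x'+\sum_i\int_{\omega_i}|\partial_3u-K_i\circ u|^2(x',t)\dd x'\leq CE_0^h(u).$$
Define:
$$y=u(\cdot,t),\qquad\vb=\sum_i\chi_i\,K_i\circ y,\qquad Z=\sum_i\chi_iZ_i.$$
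The pointwise bounds in (\ref{good}) follow from (\ref{Ki}). By the choice of $t$, the first term of $\J^h$ is at most $CE_0^h(u)$. On the support of $\chi_j$ we have, for $k=1,2$:
$$\partial_k\vb-Z\partial_ky=\sum_i(\partial_k\chi_i)\,(K_i-K_j)\circ y,\qquad\partial_kZ=\sum_i(\partial_k\chi_i)(Z_i-Z_j),$$
where only indices adjacent to $j$ contribute. By (\ref{Kij}), the other two terms of $\J^h$ are bounded by $C\sum h^2\epsilon_i^2\leq CE_0^h(u)$.
\end{proof}

\section{The scalings between $h^2$ and $h^4$}

From now on, constants may depend on $G$ and $W$.

\begin{theorem}\label{thscal}
Assume (\ref{ell}) and let $0<\sigma\leq1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\inf E^h=\mathcal{O}(h^{2+2\sigma})$;
\item[(ii)] $\inf E_0^h=\mathcal{O}(h^{2+2\sigma})$;
\item[(iii)] $G$ has a frame (\ref{frame}) with $Z_0\in B^\sigma$.
\end{itemize}
Moreover, any two frames of $G$ differ by a rigid motion.
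\end{theorem}

For $f\in L^p(\Omega)$, $p\geq2$, let $f_h$ be the convolution of the Stein extension of $f$ with a fixed even mollifier at scale $h$. The following facts are standard:
\begin{equation}\label{moll}
\begin{split}
&\|f_h\|_{L^\infty}+h\|\nabla f_h\|_{L^\infty}\leq Ch^{-2/p}\|f\|_{L^p},\\
&\|f_h-f\|+h\|\nabla f_h\|\ \mbox{ is } o(1),\mbox{ and it is }\mathcal{O}(h^\sigma)\mbox{ if } f\in B^\sigma,\\
&f_h\to f\mbox{ in } W^{1,2}\ \mbox{ and }\ \|f_h-f\|=o(h),\quad\mbox{if } f\in W^{1,2}.
\end{split}
\end{equation}
We write $Z_h$ for $(Z_0)_h$. Since $W$ may be infinite away from $SO(3)$, we need deformations whose strain is uniformly small.

\begin{lemma}\label{lemref}
Let $G$ have a frame with $Z_0\in L^p$, $2<p<\infty$. Then there are Lipschitz fields $\vb^h$, converging uniformly to $\bo$, such that the extensions $Y^h$ of $(y_0,\vb^h,Z_h)$ satisfy on $\Omega^h$:
\begin{equation}\label{Yh}
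\Big|\nabla Y^h-e^{x_3Z_h}Q_0-\Big[\int_0^{x_3}(\nabla e^{\tau Z_h})\vb^h\dd\tau~\Big|~0\Big]\Big|\leq r^h(x'),
\end{equation}
where $\|r^h\|\leq Ch\|Z_h-Z_0\|$. Moreover, $\|\nabla Y^h-e^{x_3Z_h}Q_0\|_{L^\infty(\Omega^h)}\to0$, and for small $h$:
\begin{equation}\label{EYh}
E^h(Y^h)\leq Ch^2\big(\|Z_h-Z_0\|+h\|\nabla Z_h\|\big)^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $|\nabla\bo|\leq\Lambda|Z_0|$, so $\bo\in W^{1,p}$. Let $\vb^h$ be the truncation (\ref{trunc}) of $\bo$ at the level $\lambda=C_1h^{-2/p}$. By (\ref{moll}), we can choose $C_1$ so that $\lambda\geq2\Lambda\|Z_h\|_{L^\infty}$. On the set $\{|\nabla\bo|>\lambda\}$ we then have $|Z_0|\leq2|Z_0-Z_h|$. Therefore:
$$\|\nabla\vb^h-\nabla\bo\|\leq C\|Z_h-Z_0\|,\qquad\big|\{\vb^h\neq\bo\}\big|\leq C\lambda^{-p}\|\nabla\bo\|_{L^p}^p\leq Ch^2.$$
For small $h$, the difference $\vb^h-\bo$ vanishes on half of $\Omega$. The Sobolev--Poincar\'e inequality gives:
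$$\|\vb^h-\bo\|\leq C\|\nabla\vb^h-\nabla\bo\|_{L^1}\leq Ch\|Z_h-Z_0\|.$$
Also, $\vb^h$ is bounded in $W^{1,p}$, so it converges to $\bo$ uniformly.

By (\ref{gradY}), the estimate (\ref{Yh}) holds with $r^h=|\vb^h-\bo|+h|\nabla\vb^h-Z_h\nabla y_0|$. The bound on $\|r^h\|$ follows from $\nabla\bo=Z_0\nabla y_0$. The uniform convergence holds because $h|\nabla\vb^h|+h|Z_h|+h^2|\nabla Z_h|\leq Ch^{1-2/p}$. Since $e^{x_3Z_h}Q_0\in SO(3)A$, we obtain (\ref{EYh}) from (\ref{Wrho}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thscal}]
{\bf 1.} Condition (iii) implies (i) by Lemma \ref{lemref} and (\ref{moll}), and (i) implies (ii) by (\ref{Wrho}).

Assume (ii) and let $h_j=2^{-j}$, for large $j$. Theorem \ref{th2d} provides triples with:
\begin{equation}\label{Jj}
\J^{h_j}(y_j,\vb_j,Z_j)\leq Ch_j^{2+2\sigma},\qquad|Q_j|+h_j|Z_j|\leq C,\qquad\int_\Omega y_j=0,
\end{equation}
where $Q_j=[\nabla y_j~|~\vb_j]$. In particular, $\|\nabla Z_j\|\leq Ch_j^{\sigma-1}$. Apply Corollary \ref{corcomp} to two consecutive triples, with $h=h_{j+1}$. We get rotation fields $R_j$ with:
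\begin{equation}\label{step}
\|Q_{j+1}-R_jQ_j\|+\|Z_{j+1}-R_jZ_jR_j^t\|+\|\nabla R_j\|\leq Ch_j^\sigma.
\end{equation}
A constant rotation $\bar R$ acts on triples by $(y,\vb,Z)\mapsto(\bar Ry,\bar R\vb,\bar RZ\bar R^t)$, and it preserves (\ref{Jj}). By the Poincar\'e inequality, we may rotate the triples one after another so that:
\begin{equation}\label{Rj}
\|R_j-\Id\|_{W^{1,2}}\leq Ch_j^\sigma.
\end{equation}
Then $\|Q_{j+1}-Q_j\|\leq Ch_j^\sigma$. Hence $Q_j$ converges in $L^2$ to some $Q_0=[\nabla y_0~|~\bo]$. By (\ref{Jj}), $Q_0\in SO(3)A$ a.e.

\smallskip

{\bf 2.} The bound (\ref{Rj}) does not control $R_j-\Id$ in $L^\infty$, so we first need higher integrability of $Z_j$. Let $f_j=|Z_{j+1}|-|Z_j|$. Conjugation by a rotation preserves the norm. Thus (\ref{step}) gives $\|f_j\|\leq Ch_j^\sigma$, while $\|f_j\|_{W^{1,2}}\leq Ch_j^{\sigma-1}$. Define $p>2$ by $1-2/p=\sigma/2$. By the Gagliardo--Nirenberg inequality:
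$$\|f_j\|_{L^p}\leq C\|f_j\|^{2/p}\|f_j\|_{W^{1,2}}^{1-2/p}\leq Ch_j^{\sigma/2}.$$
This is summable, so $Z_j$ is bounded in $L^p$. With $1/p+1/q=1/2$, we deduce from (\ref{step}) and (\ref{Rj}):
$$\|Z_{j+1}-Z_j\|\leq Ch_j^\sigma+2\|R_j-\Id\|_{L^q}\|Z_j\|_{L^p}\leq Ch_j^\sigma.$$
Hence $Z_j$ converges in $L^2$ to a field $Z_0$, and $\|Z_0-Z_j\|+h_j\|Z_j\|_{W^{1,2}}\leq Ch_j^\sigma$. This means that $Z_0\in B^\sigma$. Finally, $\|\nabla\vb_j-Z_j\nabla y_j\|\to0$ by (\ref{Jj}), so $\nabla\bo=Z_0\nabla y_0$. We have proved (iii).

\smallskip

{\bf 3.} Let $(y_0,\bo,Z_0)$ and $(y_0',\bo',Z_0')$ be two frames. By (\ref{moll}) with $p=2$, we have $\J^h(y_0,\bo,Z_h)=o(h^2)$ and $h|Z_h|\leq C$, and likewise for the second frame. Corollary \ref{corcomp} gives rotation fields $R^h$ with $\|Q_0'-R^hQ_0\|+\|\nabla R^h\|\to0$. Hence $Q_0'=\bar RQ_0$ for a constant $\bar R\in SO(3)$, and then $Z_0'=\bar RZ_0\bar R^t$.
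\end{proof}

\section{The lower bound}\label{seclow}

In this section and the next, we assume that:
\begin{equation}\label{finite}
\liminf_{h\to0}\frac1{h^4}\inf E^h<\infty.
\end{equation}
By (\ref{doubling}) we then have $\inf E_0^h\leq Ch^4$ for all $h$. So Theorem \ref{thscal} provides a frame with $Z_0\in W^{1,2}$, which we fix. Note that $Z_0$ and $\nabla\bo$ belong to $L^q$ for all $q<\infty$, as do $S$ and $\nabla V$ for $V\in\mathcal{V}$. Thus $\vec p,\dz\in W^{1,2}$, and (\ref{I4}) is finite. Denote:
$$\B(S)=(\nabla y_0)^t(\nabla S)\bo.$$
Since $S$ and $Z_0$ are skew, the last two tensors in (\ref{I4}) are:
\begin{equation}\label{B}
(\nabla y_0)^t\nabla\vec p+(\nabla V)^t\nabla\bo=\B(S),\qquad(\nabla y_0)^t\nabla\dz+(\nabla\bo)^t\nabla\bo=\B(Z_0).
\end{equation}

\begin{theorem}\label{thlow}
Assume (\ref{ell}), and let $E^h(u^h)\leq Ch^4$ along a sequence $h\to0$. Then there are $\bar R^h\in SO(3)$ and $c^h\in\R^3$ such that, along a subsequence, the maps $y^h(x',x_3)=(\bar R^h)^tu^h(x',hx_3)-c^h$ satisfy:
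\begin{itemize}
\item[(i)] $y^h\to y_0$ in $W^{1,2}(\Omega^1)$ and $\frac1h\partial_3y^h\to\bo$ in $L^2(\Omega^1)$;
\item[(ii)] $V^h=\frac1h\int_{-1/2}^{1/2}(y^h-y_0)\dd x_3$ converges in $W^{1,2}(\Omega)$ to some $V\in\mathcal{V}$;
\item[(iii)] $\frac1h\sym\big((\nabla y_0)^t\nabla V^h\big)$ converges weakly in $L^2(\Omega)$ to some $\mathbb{S}\in\mathcal{S}$.
\end{itemize}
For every choice of $\bar R^h,c^h$ for which (ii) and (iii) hold, we have:
$$\liminf_{h\to0}\frac1{h^4}E^h(u^h)\geq\mathcal{I}_4(V,\mathbb{S}).$$
\end{theorem}

We first identify the limiting strain, in a form that will also serve for the upper bound.

\begin{lemma}\label{lemid}
Let $R^h\in W^{1,2}(\Omega,SO(3))$ and $u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy:
\begin{equation}\label{Th}
\nabla u^h(x',hx_3)=R^he^{hx_3Z_0}Q_0+h^2T^h.
\end{equation}
Assume that $T^h\rightharpoonup T$ in $L^2(\Omega^1)$ and $S^h=\frac1h(R^h-\Id)\rightharpoonup S$ in $W^{1,2}(\Omega)$. Let $y^h=u^h(x',hx_3)$, and assume that $\int_\Omega V^h$ converges. Then (i), (ii), (iii) hold with $\nabla V=S\nabla y_0$, and:
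\begin{equation}\label{strain}
\begin{split}
\sym(Q_0^tT)_{2\times2}=~&\mathbb{S}+\frac12(\nabla V)^t\nabla V+\frac1{24}(\nabla\bo)^t\nabla\bo\\
&+x_3\sym\B(S)+\Big(\frac{x_3^2}2-\frac1{24}\Big)\sym\B(Z_0).
\end{split}
\end{equation}
In particular:
\begin{equation}\label{intQ}
\frac12\int_{\Omega^1}\QA\big(x',(Q_0^tT)_{2\times2}\big)\dd x=\mathcal{I}_4(V,\mathbb{S}).
\end{equation}
If $T^h\to T$ strongly, then the convergence in (iii) is strong.
\end{lemma}
\begin{proof}
{\bf 1.} Assertion (i) is immediate from (\ref{Th}). We have $S^h\to S$ in $L^q$ for each $q<\infty$, and:
\begin{equation}\label{symS}
\sym S^h=-\frac h2(S^h)^tS^h,
\end{equation}
so $S$ is skew. Let $\nabla'$ be the gradient in $x'$, let $T'$ consist of the first two columns of $T$, and let a bar denote the mean in $x_3$. As $Z_0$ is skew, $e^{tZ_0}=\Id+tZ_0+\frac{t^2}2Z_0^2+\mathcal{O}(|tZ_0|^3)$ with an absolute constant. Using $Z_0\in L^6$ and $Z_0\nabla y_0=\nabla\bo$, we get weakly in $L^2(\Omega^1)$:
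\begin{equation}\label{M}
M^h=\frac1{h^2}\big(\nabla'y^h-R^h\nabla y_0-hx_3\nabla\bo\big)\rightharpoonup M=T'+x_3S\nabla\bo+\frac{x_3^2}2Z_0\nabla\bo.
\end{equation}
Now $\nabla V^h=S^h\nabla y_0+h\bar M^h$, which gives (ii). By (\ref{symS}) it also gives (iii), with:
\begin{equation}\label{SS}
\mathbb{S}=\sym\big((\nabla y_0)^t\bar M\big)-\frac12(\nabla V)^t\nabla V.
\end{equation}
Here $\mathbb{S}\in\mathcal{S}$ because $\mathcal{S}$ is weakly closed. If $T^h$ converges strongly, then so do $M^h$ and the strains in (iii).

\smallskip

{\bf 2.} The functions $f^h=h^{-2}(y^h-\bar y^h-hx_3\bo)$ have zero mean in $x_3$, and:
$$\partial_3f^h=\frac1h\big(R^he^{hx_3Z_0}-\Id\big)\bo+hT^he_3\to\vec p+x_3\dz\qquad\mbox{in } L^2(\Omega^1).$$
Hence $f^h\to x_3\vec p+(\frac{x_3^2}2-\frac1{24})\dz$ in $L^2(\Omega^1)$. Since $\nabla'f^h=M^h-\bar M^h$, it follows that:
$$M-\bar M=x_3\nabla\vec p+\Big(\frac{x_3^2}2-\frac1{24}\Big)\nabla\dz.$$
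Inserting this in (\ref{M}), we obtain:
$$T'=\bar M-\frac1{24}Z_0\nabla\bo+x_3(\nabla S)\bo+\Big(\frac{x_3^2}2-\frac1{24}\Big)(\nabla Z_0)\bo.$$
Multiply by $(\nabla y_0)^t$, and use (\ref{SS}) and $(\nabla y_0)^tZ_0=-(\nabla\bo)^t$. This proves (\ref{strain}). The polynomials $1$, $x_3$ and $\frac{x_3^2}2-\frac1{24}$ are orthogonal on $(-\frac12,\frac12)$, with squared norms $1$, $\frac1{12}$ and $\frac1{720}$. In view of (\ref{B}), this yields (\ref{intQ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
{\bf 1.} Let $Y$ be the extension of the triple $(y_0,\bo,Z_0)$. By (\ref{ext}):
$$\frac1h\int_{\Omega^h}|\nabla Y-e^{x_3Z_0}Q_0|^2\dd x+E_0^h(Y)\leq Ch^4.$$
Lemma \ref{lemthin}, applied to $Y$ and $u^h$, gives rotation fields $R^h$ with $\|\nabla R^h\|\leq Ch$, for which the fields $T^h$ defined by (\ref{Th}) are bounded in $L^2(\Omega^1)$. By the Poincar\'e inequality, there are $\bar R^h\in SO(3)$ with $\|R^h-\bar R^h\|\leq Ch$. Choose $c^h$ so that $\int_\Omega V^h=0$. Replace $u^h$ by $(\bar R^h)^tu^h-c^h$ and $R^h$ by $(\bar R^h)^tR^h$. Then $S^h$ is bounded in $W^{1,2}$, and Lemma \ref{lemid} applies along a subsequence. This proves (i), (ii), (iii).

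The fields $S^h$ are also bounded in $W^{1,2}$ for any other choice of $\bar R^h,c^h$ for which (ii) holds. Indeed, averaging (\ref{Th}) gives $\|\nabla V^h-S^h\nabla y_0\|\leq Ch$. Moreover $|R-\Id|\leq C|(R-\Id)\nabla y_0|$ for every rotation $R$.

\smallskip

{\bf 2.} Pass to a subsequence that realizes the $\liminf$ and to which Lemma \ref{lemid} applies. Let $F^h=R^he^{hx_3Z_0}Q_0$. These fields are uniformly bounded, they converge to $Q_0$ in measure, and $F^hA^{-1}\in SO(3)$. By frame invariance:
$$W\big(\nabla u^h(x',hx_3)A^{-1}\big)=W(\Id+h^2\mathcal{G}^h),\qquad\mathcal{G}^h=A^{-1}(F^h)^tT^hA^{-1}.$$
Let $\chi^h$ be the characteristic function of $\{h|\mathcal{G}^h|\leq1\}$. It tends to $1$ in measure, so $\chi^h\mathcal{G}^h\rightharpoonup A^{-1}Q_0^tTA^{-1}$ in $L^2(\Omega^1)$. Taylor's expansion of $W$ and weak lower semicontinuity give:
$$\liminf_{h\to0}\frac1{h^4}E^h(u^h)\geq\liminf_{h\to0}\frac12\int_{\Omega^1}\mathcal{Q}_3(\chi^h\mathcal{G}^h)\geq\frac12\int_{\Omega^1}\mathcal{Q}_3(A^{-1}Q_0^tTA^{-1}).$$
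By the definition of $\QA$ and (\ref{intQ}), the right hand side is at least $\mathcal{I}_4(V,\mathbb{S})$.
\end{proof}

\section{The upper bound}\label{secup}

A displacement $V\in\mathcal{V}$ need not have second derivatives, so the $W^{2,\infty}$ truncation used in \cite{FJMhier, LRR} is not available. We approximate $V$ and its rotation field $S$ separately.

\begin{theorem}\label{thup}
Assume (\ref{ell}) and (\ref{finite}). For each $(V,\mathbb{S})\in\mathcal{V}\times\mathcal{S}$ there are $u^h\in W^{1,\infty}(\Omega^h,\R^3)$ which satisfy (i), (ii), (iii) of Theorem \ref{thlow} as $h\to0$, with $\bar R^h=\Id$, $c^h=0$ and strong convergence in (iii), and for which:
$$\lim_{h\to0}\frac1{h^4}E^h(u^h)=\mathcal{I}_4(V,\mathbb{S}).$$
\end{theorem}
\begin{proof}
{\bf 1.} Let $\nabla V=S\nabla y_0$. Let $S_h$ be the mollification of $S$, and put $R^h=e^{hS_h}$. By (\ref{moll}) with $p=4$:
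\begin{equation}\label{Rh}
\frac1h(R^h-\Id)\to S\ \mbox{ in } W^{1,2},\qquad\|R^h-\Id\|_{L^\infty}+h\|\nabla R^h\|_{L^\infty}\to0.
\end{equation}
Let $v^h$ be the truncation (\ref{trunc}) of $V$ at the level $h^{-1/2}$, translated so as to have the same mean as $V$. Then:
$$h\|\nabla v^h\|_{L^\infty}\to0,\qquad\|\nabla v^h-\nabla V\|^2\leq Ch^3\int_\Omega|\nabla V|^8=o(h^2).$$
Consider the field:
\begin{equation*}
\begin{split}
X^h&=(\Id-R^h)\nabla y_0+h\nabla v^h\\
&=h(\nabla v^h-\nabla V)+h(S-S_h)\nabla y_0-\frac{h^2}2S_h^2\nabla y_0+\mathcal{O}(h^3|S_h|^3).
\end{split}
\end{equation*}
The first line shows that $X^h\to0$ uniformly. The second line and (\ref{moll}) show that $h^{-2}X^h\to-\frac12S^2\nabla y_0$ in $L^2$.

\smallskip

{\bf 2.} Fix $w\in\mathcal{C}^\infty(\R^2,\R^3)$ and $\zeta\in\mathcal{C}^\infty(\R^3,\R^3)$. With $Y^h$ from Lemma \ref{lemref}, define on $\Omega^h$:
$$u^h=y_0+hv^h+h^2w+R^h(Y^h-y_0)+h^3\zeta\Big(x',\frac{x_3}h\Big).$$
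Then:
$$\nabla u^h=R^h\nabla Y^h+\big[X^h+h^2\nabla w+(\nabla R^h)(Y^h-y_0)+h^3\nabla'\zeta~\big|~h^2\partial_3\zeta\big].$$
We evaluate this at $(x',hx_3)$, for $x\in\Omega^1$. Recall that $hZ_h\to0$ and $\vb^h\to\bo$ uniformly, that $Z_h\to Z_0$ in $W^{1,2}$, and that $\|Z_h-Z_0\|=o(h)$. Hence $h^{-1}(Y^h-y_0)\to x_3\bo$ uniformly, and by (\ref{Yh}):
$$\frac1{h^2}\big(\nabla Y^h-e^{hx_3Z_h}Q_0\big)\to\Big[\frac{x_3^2}2(\nabla Z_0)\bo~\Big|~0\Big]\qquad\mbox{in } L^2(\Omega^1).$$
Together with step 1 and the uniform convergence in Lemma \ref{lemref}, this gives:
$$\nabla u^h(x',hx_3)=R^he^{hx_3Z_h}Q_0+h^2\tilde T^h,$$
where $h^2\tilde T^h\to0$ uniformly, and $\tilde T^h$ converges in $L^2(\Omega^1)$ to:
\begin{equation}\label{T}
T=\Big[\nabla w-\frac12S^2\nabla y_0+x_3(\nabla S)\bo+\frac{x_3^2}2(\nabla Z_0)\bo~\Big|~\partial_3\zeta\Big].
\end{equation}
By frame invariance and Taylor's expansion of $W$:
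\begin{equation}\label{limE}
\lim_{h\to0}\frac1{h^4}E^h(u^h)=\frac12\int_{\Omega^1}\mathcal{Q}_3(A^{-1}Q_0^tTA^{-1})\dd x.
\end{equation}

{\bf 3.} We have $\|e^{hx_3Z_h}-e^{hx_3Z_0}\|\leq h\|Z_h-Z_0\|=o(h^2)$. So (\ref{Th}) holds with $T^h\to T$ strongly. Also $V^h-v^h\to0$ uniformly. By (\ref{Rh}), Lemma \ref{lemid} applies. It yields (i), (ii) with the given $V$, and (iii) with strong convergence to some $\mathbb{S}_w$. Taking the mean in $x_3$ of (\ref{strain}) and (\ref{T}), and using (\ref{B}), we find:
$$\mathbb{S}_w=\sym\Big((\nabla y_0)^t\nabla\big(w+\frac1{24}\dz\big)\Big).$$

Minimizing the integrand in (\ref{limE}) over the third column of $T$ gives $\QA(x',(Q_0^tT)_{2\times2})$, because $Q_0$ is invertible and $\mathcal{Q}_3$ sees only symmetric parts. The minimizer is a linear function of the first two columns, with bounded measurable coefficients. It therefore belongs to $L^2(\Omega^1)$, and it can be approximated by the fields $\partial_3\zeta$. By (\ref{intQ}), the limit (\ref{limE}) can thus be made arbitrarily close to $\mathcal{I}_4(V,\mathbb{S}_w)$. Since $\dz\in W^{1,2}$, the strains $\mathbb{S}_w$ are dense in $\mathcal{S}$. A diagonal argument ends the proof.
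\end{proof}

\section{The two scaling gaps}

The first lemma replaces the computation of the Riemann curvatures in \cite{LRR}.

\begin{lemma}\label{lemB}
Let $V\in\mathcal{V}$ and $\nabla V=S\nabla y_0$. Then $\B(S)$ is symmetric, and $c|\nabla S|\leq|\B(S)|\leq C|\nabla S|$ a.e., with constants depending only on $\Lambda$. If $Z_0\in W^{1,2}$, this applies to $V=\bo$ and $S=Z_0$.
\end{lemma}
\begin{proof}
Approximating $y_0$ by smooth maps, we see that in distributions:
$$0=\partial_1(S\partial_2y_0)-\partial_2(S\partial_1y_0)=(\partial_1S)\partial_2y_0-(\partial_2S)\partial_1y_0.$$
So the skew matrices $N^j=Q_0^t(\partial_jS)Q_0$ satisfy $N^1e_2=N^2e_1$. The three components of this identity read $N^1_{12}=0$, $N^2_{12}=0$ and $N^1_{23}=N^2_{13}$. The only remaining entries are $N^j_{i3}=-N^j_{3i}=\B(S)_{ij}$, for $i,j=1,2$.
\end{proof}

\begin{theorem}\label{thlim}
Assume (\ref{ell}). Then $\ell(G)=\lim_{h\to0}h^{-4}\inf E^h$ exists in $[0,\infty]$. Moreover:
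\begin{itemize}
\item[(i)] $\ell(G)<\infty$ if and only if $G$ has a frame with $Z_0\in W^{1,2}$. In this case $\ell(G)=\min_{\mathcal{V}\times\mathcal{S}}\mathcal{I}_4$, and:
$$\frac1{1440}\int_\Omega\QA\big(x',\B(Z_0)\big)\dd x'\leq\ell(G)\leq\frac1{640}\int_\Omega\QA\big(x',\B(Z_0)\big)\dd x'.$$
If $E^h(u^h)-\inf E^h=o(h^4)$, then every limit $(V,\mathbb{S})$ given by Theorem \ref{thlow} minimizes $\mathcal{I}_4$.
\item[(ii)] $\ell(G)=0$ if and only if there is a Lipschitz map $Y:\Omega\times\R\to\R^3$ with $\nabla Y\in SO(3)A$ a.e. In this case $\min E^h=0$ for all $h$.
\end{itemize}
\end{theorem}
\begin{proof}
If (\ref{finite}) fails, then $\ell(G)=\infty$, and by Theorem \ref{thscal} there is no frame with $Z_0\in W^{1,2}$.

If (\ref{finite}) holds, then such a frame exists. Theorem \ref{thup} gives $\limsup h^{-4}\inf E^h\leq\inf\mathcal{I}_4$. Apply Theorem \ref{thlow} to almost minimizers, along an arbitrary sequence $h\to0$. We find that $h^{-4}\inf E^h\to\inf\mathcal{I}_4$, and that the limits $(V,\mathbb{S})$ are minimizers. The lower bound in (i) is the last term of (\ref{I4}). For the upper bound, take $V=0$ and $\mathbb{S}=\frac1{24}\sym((\nabla y_0)^t\nabla\dz)$, and note that $\frac1{1152}+\frac1{1440}=\frac1{640}$.

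If $\ell(G)=0$, then $Z_0$ is constant, by (i) and Lemma \ref{lemB}. By (\ref{gradY}), the extension $Y$ of the frame then satisfies $\nabla Y=e^{x_3Z_0}Q_0\in SO(3)A$. The converse is obvious.
\end{proof}

When $G$ has first derivatives, the condition on $Z_0$ can be read off from $G$.

\begin{theorem}\label{thgap}
Assume (\ref{ell}), $G\in W^{1,p}(\Omega)$ for some $p>2$, and $\liminf_{h\to0}h^{-2}\inf E^h=0$. Then $G$ has a frame, $\inf E^h=o(h^2)$, and for every $\sigma\in(0,1]$:
$$\inf E^h=\mathcal{O}(h^{2+2\sigma})\quad\Longleftrightarrow\quad\partial_1G_{33},\ \partial_2G_{33},\ \partial_1G_{23}-\partial_2G_{13}\in B^\sigma.$$
In particular, statement (A) holds for all $G\in W^{2,2}(\Omega)$ that satisfy (\ref{ell}).
\end{theorem}
\begin{proof}
{\bf 1.} Along a sequence $h\to0$, Theorem \ref{th2d} gives triples with $\J^h(y^h,\vb^h,Z^h)=o(h^2)$ and $|Q^h|+h|Z^h|\leq C$. Let $A_i$ be the mean of $A$ on $\omega_i$. On $\omega_i^h$, apply Lemma \ref{lemrig} with the constant field $A_i$ to the map $x\mapsto A_ix$ and to the extension of the triple. By (\ref{ext}) and the Poincar\'e inequality for $A$, there are constant matrices $F_i$ with:
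$$\sum_i\frac1h\int_{\omega_i^h}|e^{x_3Z^h}Q^h-F_i|^2\dd x\leq C\big(\J^h(y^h,\vb^h,Z^h)+h^2\|\nabla A\|^2\big)\leq Ch^2.$$
By (\ref{ode}) with $X=0$:
$$\sum_i\int_{\omega_i}|Q^h-F_i|^2\dd x'+h^2\|Z^hQ^h\|^2\leq Ch^2.$$
Hence $\sum\chi_iF_i$ is bounded in $W^{1,2}$ and lies within $Ch$ of $Q^h$ in $L^2$. Moreover, $|Z^h|\leq C(|Z^hQ^h|+h^{-1}\rho_A(Q^h))$ is bounded in $L^2$. Along a subsequence, $Q^h\to Q_0\in W^{1,2}$ strongly in $L^2$ and $Z^h\rightharpoonup Z_0$ weakly in $L^2$. Since $\J^h=o(h^2)$, the limits form a frame.

\smallskip

{\bf 2.} Write $\partial_3Q_0$ for $Z_0Q_0$, and let $\gamma_{klm}=\langle(\partial_kQ_0)e_l,Q_0e_m\rangle$ for $k,l,m=1,2,3$. By (\ref{frame}) we have $\gamma_{klm}=\gamma_{lkm}$ and $\gamma_{klm}+\gamma_{kml}=\partial_kG_{lm}$, where $\partial_3G=0$. Therefore:
\begin{equation}\label{chr}
\gamma_{klm}=\frac12\big(\partial_kG_{lm}+\partial_lG_{km}-\partial_mG_{kl}\big).
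\end{equation}
It follows that $Q_0,Q_0^{-1}\in W^{1,p}$ and $Z_0\in L^p$. By Lemma \ref{lemref} and (\ref{moll}), $\inf E^h=o(h^2)$. For $k=3$, formula (\ref{chr}) reads:
$$(Q_0^tZ_0Q_0)_{ml}=\frac12\big(\partial_lG_{3m}-\partial_mG_{3l}\big).$$
Multiplication by a $W^{1,p}$ function is bounded on $L^2(\Omega)$ and on $W^{1,2}(\Omega)$, so it preserves $B^\sigma$. Thus $Z_0\in B^\sigma$ if and only if the three functions in the statement belong to $B^\sigma$. We conclude by Theorem \ref{thscal}, including its uniqueness assertion.
\end{proof}

For smooth $G$, the system (\ref{chr}) shows that the frame is smooth. Then $\mathcal{V}$ is the space of $W^{2,2}$ infinitesimal isometries, and we recover (A), (B) and (C).

\section{Two examples}\label{secex}

The first example shows that the limit theory covers midsurfaces that are only Lipschitz. Such metrics cannot be reduced to smooth ones by a change of variable in $\Omega$.

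\begin{lemma}
Let $\Omega=(0,1)^2$, and let $f:(0,1)\to\R$ be any $1$-Lipschitz function. There is a metric $G$ satisfying (\ref{ell}), with $0<\ell(G)<\infty$ and $y_0(x')=(x_1,x_2,f(x_1))$.
\end{lemma}
\begin{proof}
Take a nonconstant $z\in W^{1,2}(0,1)$ with $|z|\leq1/4$, and define:
$$Z_0=z(x_1)(e_3\otimes e_1-e_1\otimes e_3),\qquad\bo=e_3+\int_0^{x_1}z(t)\big(e_3-f'(t)e_1\big)\dd t.$$
Then $\nabla\bo=Z_0\nabla y_0$, the field $Q_0$ is bounded, and $\det Q_0\geq1/2$. So this is a frame of $G=Q_0^tQ_0$. We conclude by Theorem \ref{thlim} and Lemma \ref{lemB}.
\end{proof}

In the second example we also allow dependence on $x_3$; the definition (\ref{energy}) is unchanged. Fix $s\in(0,2)$, an integer $m$ with $m=0$ or $m\geq s$, and an infinite set $J\subset\mathbb{N}$. Let:
\begin{equation}\label{lac}
A=\mathrm{diag}(1,1,a),\qquad a=1+x_3^m\phi(x_1),\qquad\phi(t)=\kappa\sum_{j\in J}2^{-js}\cos(2^jt),
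\end{equation}
where $\kappa>0$ is small enough to have $|\phi|\leq1/2$. Put:
$$\mu(h)=h^m\sum_{j\in J}2^{-js}\min\{1,(2^jh)^2\}\leq Ch^{m+s}.$$

\begin{lemma}\label{lemlac}
If $\kappa$ is sufficiently small, then as $h\to0$:
\begin{itemize}
\item[(i)] $\inf E^h\leq C\mu(h)^2+o(h^{2m+2s})$;
\item[(ii)] $\inf E^h\geq ch^{2m+2s}$, whenever $1\leq2^kh<2$ for some $k\in J$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} Fix $\alpha\in(s/2,\min\{s,1\})$, so that $\phi\in\mathcal{C}^{0,\alpha}$. Let $\psi$ be the partial sum of $\phi$ over $2^jh\leq1$. Then:
$$h^m\big(|\phi-\psi|+h^2|\psi''|\big)\leq C\mu(h),\qquad h|\psi'|\leq Ch^\alpha.$$
If $m=0$, take the extension $Y$ of the triple $y=(x',0)$, $\vb=(1+\psi)e_3$, $Z=\psi'(e_3\otimes e_1-e_1\otimes e_3)$. By (\ref{ext}), $\rho_A(\nabla Y)\leq C\mu(h)$ uniformly. If $m\geq s$, take:
$$u(x)=x+\frac{x_3^{m+1}}{m+1}\psi(x_1)e_3-\frac{x_3^{m+2}}{(m+1)(m+2)}\psi'(x_1)e_1.$$
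The matrix $X=\nabla u-A$ satisfies $|\sym X|\leq C\mu(h)$ and $|X|\leq Ch^{m+\alpha}$. Therefore:
$$\dist(\nabla uA^{-1},SO(3))\leq|\sym(XA^{-1})|+C|X|^2\leq C\mu(h)+Ch^{2m+\alpha}.$$
In both cases (i) follows from (\ref{Wrho}).

\smallskip

{\bf 2.} Let $u\in W^{1,2}(\Omega^h,\R^3)$, and fix a square $\omega\Subset\Omega$ with sides parallel to the axes. For $x'\in\omega$, consider the cube of side $h$ centered at $(x',0)$. Let $\epsilon(x')^2$ be the mean of $\rho_A(\nabla u)^2$ on it. By Fubini's theorem, $\int_\omega\epsilon^2\leq E_0^h(u)$. The oscillation of $a$ on the cube is at most $\theta$, where $\theta=Ch^\alpha$ if $m=0$, and $\theta=C\kappa h^m$ otherwise. We claim that for each $\zeta\in\mathcal{C}_c^\infty((-\frac12,\frac12)^3)$:
\begin{equation}\label{SV}
\Big|\int a\big((x',0)+hz\big)\,\partial_{11}\zeta(z)\dd z\Big|\leq C\big(\epsilon(x')+\theta^2\big),
\end{equation}
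with $C$ independent of $\kappa$.

We may assume that $\epsilon=\epsilon(x')\leq1$. Let $A_0$ and $a_0$ be the values at the center of the cube. By Lemma \ref{lemrig} with the constant field $A_0$, there is a rotation $R$ such that $w=R^tu-A_0x$ satisfies $\fint|\nabla w|^2\leq C(\epsilon^2+\theta^2)$. We also have $\fint|(\nabla u)^t\nabla u-A^2|\leq C\epsilon$. Expanding the product, we get:
$$\fint\big|\sym\nabla(A_0w)-a_0(a-a_0)e_3\otimes e_3\big|\leq C(\epsilon+\theta^2).$$
Pair this with the symmetric field whose only nonzero entries are $\Sigma_{11}=\partial_{33}\zeta$, $\Sigma_{33}=\partial_{11}\zeta$ and $\Sigma_{13}=\Sigma_{31}=-\partial_{13}\zeta$, rescaled to the cube. This field is divergence free and compactly supported. So the gradient drops out, and (\ref{SV}) follows.

\smallskip

{\bf 3.} Take $\zeta=\eta(z_1)\eta(z_2)\eta_m(z_3)$, where $\eta$ is an even probability density and $\int t^m\eta_m(t)\dd t=1$. Let $\hat\eta(\xi)=\int\eta(t)\cos(\xi t)\dd t$. The integral in (\ref{SV}) equals:
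$$-\kappa h^m\sum_{j\in J}c_j\cos(2^jx_1),\qquad c_j=2^{-js}(2^jh)^2\hat\eta(2^jh).$$
We have $\sum|c_j|\leq Ch^s$. Also $c_k\geq ch^s$, because $\hat\eta\geq\cos1$ on $[0,2]$. For $j\neq k$, the integral of $\cos(2^jx_1)\cos(2^kx_1)$ over $\omega$ is $\mathcal{O}(h)$, uniformly in $j$. Multiplying by $\cos(2^kx_1)$ and integrating over $\omega$, we obtain for small $h$:
$$c\kappa h^{m+s}\leq E_0^h(u)^{1/2}+\theta^2,$$
with $c$ independent of $\kappa$. If $m=0$, then $\theta^2=o(h^s)$. If $m\geq s$, then $\theta^2\leq C\kappa^2h^{m+s}$, which is absorbed for small $\kappa$. This proves (ii).
\end{proof}

\begin{corollary}
Among the H\"older continuous metrics $G=A^2$ given by (\ref{lac}), there are:
\begin{itemize}
\item[(i)] for each $\beta\in(0,4)$, a metric $G(x')$ with $ch^\beta\leq\inf E^h\leq Ch^\beta$, which is of class $\mathcal{C}^{1,\beta/2-1}$ if $\beta>2$;
\item[(ii)] for each $\beta\in(0,4)$, a metric $G(x')$ with:
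$$0=\liminf_{h\to0}h^{-\beta}\inf E^h<\limsup_{h\to0}h^{-\beta}\inf E^h<\infty;$$
\item[(iii)] metrics polynomial in $x_3$ that behave as in (ii) with $\beta=4$, and others with $ch^\beta\leq\inf E^h\leq Ch^\beta$ for any given $\beta>4$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $\beta=2m+2s$. We take $m=0$ for $\beta<4$, $m=s=1$ for $\beta=4$, and $m\geq2$ for $\beta>4$. For $J=\mathbb{N}$, Lemma \ref{lemlac} gives the two-sided bounds. For $J=\{n^2;~n\in\mathbb{N}\}$, it gives the lower bound along $h=2^{-n^2}$, whereas $\mu(h)=o(h^{m+s})$ along $h=2^{-n^2-n}$.
\end{proof}

Part (i) disproves (A) in each class $\mathcal{C}^{1,\alpha}$ with $\alpha<1$. By (ii), the exponent $4$ is the only one in $(0,4]$ for which the rescaled infima converge for all metrics. By (iii), independence of $x_3$ cannot be dropped from Theorem \ref{thlim}, and the quantisation theorem of \cite{L} needs regularity in $x'$.

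\section{Appendix: a proof of Lemma \ref{lemrig}}

{\bf 1.} By (\ref{trunc}) with $\lambda=2\Lambda$, we may assume that $|\nabla u|,|\nabla v|\leq L=L(U,\Lambda)$. For open $B\subset U$, let:
$$m(B)=\min_{R\in SO(3)}\int_B|\nabla v-R\nabla u|^2.$$
In steps 2--4 we prove that for every $\eta>0$ there is $C_\eta=C(\eta,\Lambda,L)$ such that:
\begin{equation}\label{absorb}
m(B_r)\leq\eta\,m(B_{2r})+C_\eta\int_{B_{2r}}\rho^2\qquad\mbox{for all balls } B_{2r}\subset U.
\end{equation}

{\bf 2.} We begin with a Liouville property, using the argument of Lorent \cite{Lo1}. Let $u$ be Lipschitz on a ball, with $\det\nabla u\geq c>0$ a.e. Let $w\in W^{1,2}$, and suppose that $N=\nabla w(\nabla u)^{-1}$ lies a.e. in $SO(3)$, or a.e. in $so(3)$. We claim that $N$ is constant.

The map $u$ is quasiregular and nonconstant. We use the following classical facts about such maps \cite{Ri, V}. They are open and discrete, by Reshetnyak's theorem. Their branch set is closed and has measure zero, and its complement is connected, by the Chernavskii--V\"ais\"al\"a theorem. Near each point of this complement, the map is a homeomorphism with a quasiconformal inverse.

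In our case $(\nabla u)^{-1}$ is bounded, so the local inverses are Lipschitz. The gradient of $w\circ u^{-1}$ is $N\circ u^{-1}$. It is locally constant, by Liouville's theorem or by its linear version. Hence $N$ is locally constant on a connected open set of full measure, which proves the claim.

\smallskip

{\bf 3.} By scaling, it suffices to prove (\ref{absorb}) for $r=1$. If it fails, there are $A_k,u_k,v_k$ on $B_2$, with the same bounds $\Lambda$ and $L$, such that:
\begin{equation}\label{contra}
m_k(B_1)>\eta\delta_k^2+k\int_{B_2}\rho_k^2,\qquad\delta_k^2=m_k(B_2).
\end{equation}
Since $m_k(B_1)\leq\delta_k^2\leq C$, we have $\delta_k>0$ and $\|\rho_k\|_{L^2(B_2)}=o(\delta_k)$. We rotate $v_k$ so that $m_k(B_2)$ is attained at $R=\Id$, and we subtract the means of $u_k$ and $v_k$. Along a subsequence, $\delta_k\to\delta\geq0$, and $u_k\to u$, $v_k\to v$ weakly$^*$ in $W^{1,\infty}(B_2)$. Moreover:
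$$w_k=\frac1{\delta_k}(v_k-u_k)\rightharpoonup w\quad\mbox{in } W^{1,2}(B_2).$$
Both $\det\nabla u_k$ and $\det\nabla v_k$ differ from $\det A_k$ by at most $C\rho_k$. By the weak continuity of minors, $\det A_k$ converges weakly to:
$$\det\nabla u=\det\nabla v\geq\Lambda^{-3}.$$
For the same reason $\cof\nabla u_k\rightharpoonup\cof\nabla u$. These fields are divergence free, and $v_k,w_k$ converge strongly in $L^2$. Hence, in distributions:
\begin{equation}\label{divcurl}
\nabla v_k(\cof\nabla u_k)^t\to\nabla v(\cof\nabla u)^t,\qquad\nabla w_k(\cof\nabla u_k)^t\to\nabla w(\cof\nabla u)^t.
\end{equation}
With the rotation fields $P_k$ of (\ref{P}), we also have:
\begin{equation}\label{Pk}
\nabla v_k(\cof\nabla u_k)^t=(\det\nabla u_k)P_k+\mathcal{O}(\rho_k)=(\det A_k)P_k+\mathcal{O}(\rho_k).
\end{equation}

{\bf 4.} Suppose first that $\delta>0$. For unit vectors $\xi,\xi'$ we have $\langle P_k\xi,\xi'\rangle\det A_k\leq\det A_k$. Passing to the limit by (\ref{divcurl}) and (\ref{Pk}), we find that $N=\nabla v(\nabla u)^{-1}$ has operator norm at most $1$. As $\det N=1$, it follows that $N\in SO(3)$ a.e. By step 2, $v=Ru+a$ with constant $R\in SO(3)$ and $a\in\R^3$. Then $v_k-Ru_k-a\to0$ in $L^2(B_2)$, and (\ref{cac}) gives $m_k(B_1)\to0$. This contradicts (\ref{contra}).

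Suppose now that $\delta=0$. By (\ref{P}), $\|P_k-\Id\|_{L^2(B_2)}\leq C\delta_k$. Hence the field $\sym(P_k-\Id)=-\frac12(P_k-\Id)^t(P_k-\Id)$ has $L^1$ norm at most $C\delta_k^2$. By (\ref{Pk}):
$$\delta_k\nabla w_k(\cof\nabla u_k)^t=(\det\nabla u_k)(P_k-\Id)+\mathcal{O}(\rho_k).$$
Take symmetric parts, divide by $\delta_k$ and use (\ref{divcurl}). We obtain $\nabla w(\nabla u)^{-1}\in so(3)$ a.e. By step 2, $w=Su+a$ with constant $S\in so(3)$ and $a\in\R^3$. Then:
$$\frac1{\delta_k}\big(v_k-e^{\delta_kS}u_k-\delta_ka\big)\to w-Su-a=0\quad\mbox{in } L^2(B_2).$$
Now (\ref{cac}) gives $m_k(B_1)=o(\delta_k^2)$, which again contradicts (\ref{contra}). We have proved (\ref{absorb}).

\smallskip

{\bf 5.} We pass to the whole domain as in \cite{FJMgeo}, through the weighted Poincar\'e inequality \cite{BS}. On a bounded, connected Lipschitz domain, every $f\in L^2(U)\cap W^{1,2}_{loc}(U)$ satisfies:
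\begin{equation}\label{wP}
\int_U\Big|f-\fint_Uf\Big|^2\leq C(U)\int_U\dist^2(x,\partial U)|\nabla f|^2.
\end{equation}
Take a Whitney family of balls $B_i=B(z_i,r_i)$ covering $U$, with $r_i=\frac14\dist(z_i,\partial U)$, whose doubles $2B_i$ have bounded overlap. Take a partition of unity $\varphi_i\in\mathcal{C}_c^\infty(B_i)$ with $|\nabla\varphi_i|\leq C/r_i$. Let $R_i$ attain $m(B_i)$, and put $f=\sum\varphi_iR_i$. Then $f-P=\sum\varphi_i(R_i-P)$ and $\partial_lf=\sum(\partial_l\varphi_i)(R_i-P)$. By (\ref{P}):
$$\int_U|f-P|^2+\dist^2(x,\partial U)|\nabla f|^2\leq C\sum_im(B_i)+C\int_U\rho^2.$$
By (\ref{wP}), the same bound holds for $\int_U|P-\fint f|^2$. Since $P\in SO(3)$, we may replace $\fint f$ by a nearest rotation, at the cost of a factor $4$. Finally, we use (\ref{P}), (\ref{absorb}) and the bound $\sum m(2B_i)\leq Cm(U)$, which follows from the bounded overlap:
$$m(U)\leq C\sum_im(B_i)+C\int_U\rho^2\leq C\eta\,m(U)+C(1+C_\eta)\int_U\rho^2.$$
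Here $C$ does not depend on $\eta$. Choosing $\eta=1/(2C)$ proves the lemma. \qed

\end{document}
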